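\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bH}{\mathbf{H}}

\title[Curvature estimates in horocylinders]{A short proof of the curvature
estimates for submanifolds of horoballs and horocylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mean curvature estimate of Bessa, de Lira, Pigola
and Setti for stochastically complete submanifolds of a horocylinder. It uses
only the Hessian comparison theorem for the distance from a point and the
maximum principle for the heat equation on a compact domain. The Busemann
function is never differentiated, and no maximum principle at infinity is
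needed. We also recover their mean and sectional curvature estimates for proper
immersions.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold that is confined to a convex region is expected to bend at least
as much as the boundary of that region. For geodesic balls, Jorge and Xavier
\cite{JX} turned this expectation into a lower bound for the mean curvature of
complete submanifolds with scalar curvature bounded below. The assumption on
the scalar curvature was weakened by Karp \cite{Karp}, and Pigola, Rigoli and
Setti \cite{PRS} showed that stochastic completeness is enough. Cylinders over
balls were treated by Al\'{\i}as, Bessa and Dajczer \cite{ABD}.

Bessa, de Lira, Pigola and Setti \cite{BLPS} found that the centre of the ball
may be placed at infinity. Let $N$ be a Cartan-Hadamard manifold and let
$\sigma\colon[0,+\infty)\to N$ be a unit speed ray. Its Busemann function is
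\[
b_\sigma=\lim_{t\to+\infty}b_t,\qquad\text{where}\quad
b_t=d(\sigma(t),\cdot\,)-t .
\]
The set $\{b_\sigma\le R\}$ is a \emph{horoball}, and its product with a
Riemannian manifold $L$ is a \emph{horocylinder} of $N\times L$. We allow $L$ to
be a point. Manifolds have no boundary and, without loss of generality, are
connected. The mean curvature vector of an $m$-dimensional immersion with second
fundamental form $\II$ is $\bH=\frac1m\operatorname{tr}\II$. Our purpose is to
give a simpler proof of the main theorem of \cite{BLPS}.

\begin{thm}\label{th_main}
Let $N$ be a Cartan-Hadamard manifold with $\Sec_N\le -A<0$, and let $L$ be an
arbitrary Riemannian manifold of dimension $\ell$. Let $\Sigma$ be a
stochastically complete manifold of dimension $m>\ell$. Then every isometric
immersion $f=(f_N,f_L)\colon\Sigma\to N\times L$ with image in a horocylinder
$\{b_\sigma\le R\}\times L$ satisfies
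\begin{equation}\label{eq_main}
\sup_\Sigma|\bH|\ge\frac{m-\ell}{m}\sqrt A .
\end{equation}
\end{thm}

The proof in \cite{BLPS} assumes in addition that $\Sec_N\ge -B$, and it has
four ingredients: the $C^2$ regularity of $b_\sigma$, due to Eberlein (see
\cite{HH}); the convergence of $\nabla b_t$ to $\nabla b_\sigma$; a comparison
theorem for $\Hess b_\sigma$, obtained through distributional Hessians; and the
weak maximum principle at infinity of \cite{PRS}. The observation that the lower
curvature bound is unnecessary is due to Bessa, Markvorsen and Pessoa
\cite[Lemma 4.2]{BMP}. They keep the first three ingredients, with a different
proof of the second, and use mean exit times in place of the fourth.

We need none of the four. Directly from the definition of stochastic
completeness we get an estimate, on one fixed compact set, for all positive
solutions of $\Delta w\ge\lambda w$. This estimate involves only the values of
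$w$. We can therefore apply it to $e^{\sqrt A\,b_t}\circ f_N$ and let
$t\to+\infty$ afterwards.

What we contribute is this order of the steps. The exponential test function and
the computation of its Laplacian are those of \cite{BLPS}, with $b_t$ in place of
$b_\sigma$. The estimate on compact sets is a form of a classical criterion for
stochastic completeness, see \cite{Kh} and \cite[Section 6]{Gr}. Using distance
functions as substitutes for a Busemann function is familiar from the splitting
theorem \cite{CG}, \cite{EH}.

The remaining two theorems of \cite{BLPS} concern proper immersions, and they too
can be proved without differentiating $b_\sigma$.

\begin{thm}\label{th_proper}
Let $N$ be an $n$-dimensional Cartan-Hadamard manifold with
$-B\le\Sec_N\le -A<0$, and let $L$ be a complete $\ell$-dimensional manifold with
$\Sec_L\ge -C^2$. Then \eqref{eq_main} holds for every proper isometric immersion
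$f\colon\Sigma\to N\times L$ of dimension $m>\ell$ with image in a horocylinder.
\end{thm}

The last result is of Jorge-Koutroufiotis type \cite{JK}. It is proved in
\cite{BLPS} for $\ell=0$, and the possibility of an extension to horocylinders is
noted there.

\begin{thm}\label{th_sec}
In the setting of Theorem \ref{th_proper}, suppose that $n+2\ell\le 2m-1$. Then
\[
\sup_\Sigma\Sec_\Sigma\ge A-B .
\]
\end{thm}

The next section contains the two lemmas from which Theorem \ref{th_main}
follows.

\section{Distance functions and heat flow on compact sets}

Let $N$ be a Cartan-Hadamard manifold with $\Sec_N\le -A<0$, and put
$a=\sqrt A$. The distance $r$ from a point of $N$ is smooth away from that point,
with $|\nabla r|=1$, and the Hessian comparison theorem \cite{Pe} states that
\begin{equation}\label{eq_comp}
\Hess r\ge a\coth(ar)\,(g_N-dr\otimes dr)\ge a\,(g_N-dr\otimes dr).
\end{equation}
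By the triangle inequality, the functions $b_t$ are $1$-Lipschitz,
non-increasing in $t$ and bounded below by $-d(\sigma(0),\cdot\,)$. Hence
$b_\sigma$ is finite and $1$-Lipschitz, and $b_t\to b_\sigma$ uniformly on compact
sets.

Given an isometric immersion $f=(f_N,f_L)\colon\Sigma\to N\times L$ of dimension
$m>\ell$, we write
\[
\beta_t=b_t\circ f_N,\qquad \beta=b_\sigma\circ f_N,\qquad w_t=e^{a\beta_t},
\]
and we regard $\nabla b_t$ as a vector field on $N\times L$ tangent to the first
factor.

\begin{lem}[subsolutions]\label{lem_sub}
Let $K\subset\Sigma$ be compact. For all large $t$ the function $\beta_t$ is
smooth near $K$, and there it satisfies
\begin{gather}
\Hess\beta_t(X,X)\ge a\bigl(|df_NX|^2-d\beta_t(X)^2\bigr)
 +\langle\nabla b_t,\II(X,X)\rangle,\label{eq_hess}\\
\Delta w_t\ge a\bigl((m-\ell)a-m|\bH|\bigr)\,w_t .\label{eq_lap}
\end{gather}
\end{lem}

\begin{proof}
For large $t$ we have $\sigma(t)\notin f_N(K)$. This gives smoothness, and
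\eqref{eq_hess} is \eqref{eq_comp} combined with the chain rule. The kernel of
$df_L$ has dimension at least $m-\ell$ and $df_N$ is isometric on it, so the trace
of $X\mapsto|df_NX|^2$ is at least $m-\ell$. Taking the trace of \eqref{eq_hess}
we get
\[
\frac{\Delta w_t}{a\,w_t}=\Delta\beta_t+a|\nabla\beta_t|^2\ge (m-\ell)a-m|\bH| .
\qedhere
\]
\end{proof}

We recall the definition of stochastic completeness, see \cite{Do}, \cite{Gr}.
Exhaust $\Sigma$ by relatively compact domains $\Omega$ with smooth boundary,
taking $\Omega=\Sigma$ if $\Sigma$ is compact. Their Dirichlet heat kernels
$p^\Omega_s$ increase to the heat kernel $p_s$ of $\Sigma$, and $\Sigma$ is
\emph{stochastically complete} if $\int_\Sigma p_s(x,y)\,dy=1$ for all
$x\in\Sigma$ and $s>0$.

\begin{lem}[growth on a fixed compact set]\label{lem_growth}
Let $\Sigma$ be stochastically complete, let $x\in\Sigma$ and let
$\lambda,\varepsilon>0$. There is a compact set $K\ni x$ such that
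\[
w(x)\le\varepsilon\max_K w
\]
for every smooth positive solution of $\Delta w\ge\lambda w$ defined near $K$.
\end{lem}

\begin{proof}
Fix $T>0$ with $e^{-\lambda T}<\varepsilon/2$. Since
$\int_\Sigma p_T(x,y)\,dy=1$, monotone convergence provides a domain
$\Omega\ni x$ of the exhaustion and a function $\chi\in C_c^\infty(\Omega)$,
$0\le\chi\le1$, such that
\[
v(\cdot\,,s)=\int_\Omega p^\Omega_s(\cdot\,,y)\chi(y)\,dy
\qquad\text{satisfies}\qquad v(x,T)>1-\varepsilon/2 .
\]
Here $v$ is the solution of $\partial_sv=\Delta v$ with initial value $\chi$ and
zero boundary values. Set $K=\overline\Omega$.

Given $w$, scale it so that $\max_Kw=1$, and consider
\[
U=v+e^{\lambda(s-T)}w\qquad\text{on }K\times[0,T].
\]
Then $\partial_sU\le\Delta U$. Moreover $U\le1+e^{-\lambda T}$ at $s=0$, and
$U\le1$ on $\partial\Omega\times[0,T]$. By the parabolic maximum principle, $U$
attains its maximum on one of these two sets. Therefore
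\begin{equation}\label{eq_heat}
v(x,T)+w(x)\le 1+e^{-\lambda T},
\end{equation}
and so $w(x)<\varepsilon$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th_main}]
If \eqref{eq_main} fails, then
\[
\lambda=a\Bigl((m-\ell)a-m\sup_\Sigma|\bH|\Bigr)>0 .
\]
Fix $x\in\Sigma$ and $\varepsilon>0$, and let $K$ be the compact set given by
Lemma \ref{lem_growth}. By \eqref{eq_lap}, for all large $t$ we have
$\Delta w_t\ge\lambda w_t$ near $K$, and hence
$w_t(x)\le\varepsilon\max_Kw_t$. The set $K$ does not depend on $t$, and
$\beta_t\to\beta\le R$ uniformly on it. Letting $t\to+\infty$ we obtain
\[
0<e^{a\beta(x)}\le\varepsilon\,e^{aR},
\]
which is false for small $\varepsilon$.
\end{proof}

\begin{rem}
The constant in \eqref{eq_main} is optimal. Let $S$ be a horosphere in the
hyperbolic space of curvature $-A$, and let $L=\mathbb R^\ell$. Then
$\Sigma=S\times\mathbb R^\ell$ is isometric to $\mathbb R^m$, and
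$|\bH|=(m-\ell)\sqrt A/m$.
\end{rem}

\begin{rem}
The argument also measures the heat that is lost when \eqref{eq_main} fails.
Drop the assumption of stochastic completeness and suppose that $\lambda>0$.
Inequality \eqref{eq_heat} still holds for any $T$, $\Omega$ and $\chi$, with
$w=w_t/\max_Kw_t$ and $t$ large. Letting $t\to+\infty$, then $\chi\uparrow1$, and
finally $\Omega\uparrow\Sigma$, we find that for all $x\in\Sigma$ and $T>0$,
\[
1-\int_\Sigma p_T(x,y)\,dy\ge e^{-a(R-\beta(x))}-e^{-\lambda T}.
\]
\end{rem}

For proper immersions, the compact set is produced by subtracting a small
multiple of an ambient distance function, much as in the proof of
\cite[Theorem 1.3]{BLPS}. The cut locus is handled by Calabi's trick \cite{Ca}.
One lemma gives both of the remaining theorems.

\begin{lem}\label{lem_proper}
In the setting of Theorem \ref{th_proper}, put $\kappa=\sqrt{B+C^2}$ and
$c=\kappa\coth\kappa$. For every $\delta>0$ there are a point $z\in\Sigma$ and a
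vector $\xi\in T_{f(z)}(N\times L)$ with $|\xi|\le1+\delta$ such that, for all
$X\in T_z\Sigma$,
\begin{equation}\label{eq_II}
\langle\xi,\II(X,X)\rangle\ge a|df_NX|^2-(a\delta^2+c\delta)|X|^2 .
\end{equation}
\end{lem}

\begin{proof}
Extend $\sigma$ to a line. Since $b_\sigma$ is $1$-Lipschitz and
$b_\sigma(\sigma(-s))=s$, there is a point $o\in N\times L$ at distance greater
than $1$ from the horocylinder. Put $\rho=d(o,f(\cdot))$ and
$h=\beta-\delta\rho$, and fix $x\in\Sigma$. As $\beta\le R$ and $\rho$ is proper,
the open set $D=\{h>h(x)-1\}$ is relatively compact. Choose $t$ so large that
Lemma \ref{lem_sub} applies to $\overline D$ and $\beta\le\beta_t<\beta+1$ on
$\overline D$. Then $\beta_t-\delta\rho$ is smaller than $h(x)$ on $\partial D$
and at least $h(x)$ at $x$. Its maximum over $\overline D$ is thus attained at a
point $z\in D$.

On a minimizing geodesic from $o$ to $f(z)$, let $o'$ be the point at distance
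$1$ from $f(z)$, and put $r=d(o',\cdot\,)$. Since $o'$ is an interior point of
this geodesic, $r$ is smooth near $f(z)$. Since $\Sec_{N\times L}\ge-\kappa^2$,
the Hessian comparison theorem gives, at $f(z)$,
\[
\Hess r\le\kappa\coth(\kappa r)\,g_{N\times L}=c\,g_{N\times L}.
\]
We have $\rho\le d(o,o')+r\circ f$, with equality at $z$, so the smooth function
$\beta_t-\delta\,r\circ f$ also has a local maximum at $z$. At this point,
therefore, $|d\beta_t|\le\delta$ and
\[
\Hess\beta_t(X,X)\le c\delta|X|^2+\delta\langle\nabla r,\II(X,X)\rangle .
\]
Comparing with \eqref{eq_hess} gives \eqref{eq_II} for
$\xi=\delta\nabla r-\nabla b_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_proper}]
The trace of \eqref{eq_II} yields
\[
(1+\delta)\,m\sup_\Sigma|\bH|\ge(m-\ell)a-m(a\delta^2+c\delta),
\]
and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sec}]
We conclude as in \cite{JK} and \cite{ABM}, using Otsuki's lemma
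\cite[p.~28]{KN}. It states that if $\alpha\colon V\times V\to W$ is symmetric and
bilinear, $\dim W<\dim V$, and $\alpha(X,X)\ne0$ for all $X\ne0$, then there are
linearly independent $X,Y\in V$ with $\alpha(X,X)=\alpha(Y,Y)$ and
$\alpha(X,Y)=0$.

Take $\delta$ so small that $\mu=(a-a\delta^2-c\delta)/(1+\delta)$ is positive.
Let $z$ be given by Lemma \ref{lem_proper} and let
$V=\ker df_L\subset T_z\Sigma$. By \eqref{eq_II}, $|\II(X,X)|\ge\mu|X|^2$ for
$X\in V$. The normal space at $z$ has dimension $n+\ell-m<m-\ell\le\dim V$, so
Otsuki's lemma applies to the restriction of $\II$ to $V$. The resulting vectors
$X,Y$ are mapped by $df$ to vectors tangent to $N$, and the Gauss equation gives
\[
\Sec_\Sigma(X,Y)=\Sec_N(df_NX,df_NY)
+\frac{|\II(X,X)|\,|\II(Y,Y)|}{|X|^2|Y|^2-\langle X,Y\rangle^2}\ge -B+\mu^2 .
\]
Since $\mu^2\to A$ as $\delta\to0$, the theorem follows.
\end{proof}

\end{document}
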